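# Forward Analysis for WSTS beyond Finitely Many Levels: Saturation and Nested Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondin, Finkel and Goubault-Larrecq [LMCS 16(2), 2020] gave a Karp-Miller algorithm for very-WSTS, whose completions must be deterministic and of rank below $\omega^2$. We introduce a weaker condition, saturability, under which coverability sets and downward closures of trace languages remain computable. Every very-WSTS is saturable. So is every nested data net, a model that combines nested equality data of any depth with strongly increasing transitions. We prove that LTL model checking is decidable for these nets when the limit effects of their transitions are computable. This settles the cases of unordered data Petri nets and of post-self-modifying nets, both left open in that paper. Finally, among $\omega$-categorical monadically NIP data domains, we show that LTL model checking of Petri nets with data is decidable exactly for the stable ones.

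## 1. Introduction

### 1.1. Context

The *cover* of a well-structured transition system (WSTS) is the downward closure of its reachability set. It is always a finite union of ideals, but this union cannot be computed in general. For Petri nets it is computed by the Karp-Miller tree [KM69], which is also a basic tool for model checking liveness properties [Esp94].

### 1.2. Coverability trees beyond Petri nets

Blondin, Finkel and Goubault-Larrecq [BFG20] extended this construction to *very-WSTS*. That class contains post-self-modifying nets [Val78], strongly increasing $\omega$-recursive nets [FMP04] and $\omega$-Petri nets [GHPR15]. Its ideals fall into finitely many levels, which amounts to having rank below $\omega^2$.

Unordered data Petri nets (UDPN) violate this bound. Hofman et al. [HLL+16] nevertheless computed their covers, using two kinds of accelerations designed for that model. A framework covering both results is proposed as further work in [BFG20, §7]. For richer data domains, such as nested equivalence relations, coverability and termination are decidable [Las16], but we know of no algorithm for the cover.

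### 1.3. Model checking

LTL is decidable for very-WSTS under an extra hypothesis, called ideal-increasing-effectiveness, which [BFG20] verifies for Petri nets and $\omega$-Petri nets. Post-self-modifying nets and UDPN are left open there. Later results on UDPN include the decidability of bi-reachability [KL24] and of integer reachability [GKL26]. We have not found either LTL question answered in the literature. With fresh name creation, LTL is undecidable [MR13].

### 1.4. Our contributions

- We define *saturable* WSTS and compute their covers and the downward closures of their traces (Theorem 3.4). No determinism and no bound on the rank are required.
- We show that every very-WSTS is saturable (Theorem 3.6).
- We define *nested data nets* and show that they are saturable (Theorem 4.7). They include all the nets of Section 1.2. The result of [HLL+16] is the case of depth one and constant effects; ours holds at every depth and for non-constant effects.
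- We prove that LTL is decidable for fully effective nested data nets (Theorem 5.1). This includes UDPN, post-self-modifying nets and their combinations.
- We characterize the $\omega$-categorical monadically NIP data domains for which LTL is decidable (Theorem 6.1).

### 1.5. Differences with earlier work

The termination argument of [BFG20] bounds the number of accelerations on a branch. Ours pumps each node as far as possible, and then shows that such nodes cannot strictly increase along a branch.

Several ingredients come from elsewhere. Enumerating accelerations until a closed set appears is the idea of the Clover procedure [FG12]. At depth one, our limit markings are essentially the simple ideals of [HLL+16]. Lemma 4.5 adapts the view of Petri net accelerations as a well-quasi-ordered set [FHK21]. Summing over orbits, as in Lemma 5.4, is used in orbit-finite linear programming [GHL23], and group-invariant counter systems are studied in [KL25].

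## 2. Preliminaries

Let $\mathbb N_\omega=\mathbb N\cup\{\omega\}$, with $\omega+n=\omega$ for every $n\in\mathbb Z\cup\{\omega\}$. We write $\subset$ for strict inclusion.

### 2.1. Well-structured transition systems

A WSTS consists of a set $X$, a well-quasi-ordering (wqo) $\le$ on $X$, and relations $\xrightarrow{a}$ indexed by a finite alphabet $\Sigma$. We always assume *strong monotonicity*: if $x\xrightarrow{a}y$ and $x\le x'$, then $x'\xrightarrow{a}y'$ for some $y'\ge y$.

For $D\subseteq X$, let $\mathrm{Post}(D,w)$ be the set of states reached from $D$ by reading $w$. Let $\mathrm{Cover}(D)={\downarrow}\bigcup_w\mathrm{Post}(D,w)$ and $\mathrm{Traces}(D)=\{w:\mathrm{Post}(D,w)\neq\emptyset\}$. Monotonicity gives $\mathrm{Cover}(\mathrm{Cover}(D))=\mathrm{Cover}(D)$.

An *ideal* is a nonempty, directed, downward-closed set. An ideal contained in a finite union of ideals is contained in one of them.

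### 2.2. Very-WSTS

We recall the definitions of [BFG20]. In the *completion*, the $a$-successors of an ideal $I$ are the maximal ideals included in ${\downarrow}\mathrm{Post}(I,a)$. If the completion is deterministic, then $w$ leads from $I$ to $w(I)={\downarrow}\mathrm{Post}(I,w)$ whenever this set is nonempty [BFG20, Prop. 3.4]. Hence $w$ is monotone on ideals, and:

**(P1)** If $z\in w(I)$, there is $y\in I$ such that $z\in w(K)$ for every ideal $K\ni y$.

A *candidate* is an infinite strictly increasing sequence of ideals. Let $A_0=\emptyset$. Let $A_{n+1}$ be the set of ideals $I$ such that every candidate inside $I$ has a member in $A_n$. The *level* $\mathrm{lvl}(I)$ is the least $n$ with $I\in A_n$. The sets $A_n$ increase with $n$ and are downward-closed [BFG20, Prop. 3.7]. Hence:

**(P2)** Levels are monotone for inclusion. If $I$ contains a candidate whose members all have level at least $n$, then $\mathrm{lvl}(I)>n$.

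Put $w^\infty(I)=\bigcup_nw^n(I)$ if $I,w(I),w^2(I),\dots$ is a candidate, and $w^\infty(I)=I$ otherwise.

A WSTS is a *very-WSTS* if its completion is deterministic, its ideals are wqo by inclusion and have finitely many levels, and:

**(P3)** If $I\subset I'$ and $\mathrm{lvl}(w(I))=\mathrm{lvl}(I)$, then $w(I)\subset w(I')$.

The main theorem of [BFG20] (Theorems 4.8, 4.10 and 4.14 there) computes the cover and the subword closure of the traces of a very-WSTS. It assumes that ideals have a recursive encoding in which ${\downarrow}x$, inclusion, successors and $w^\infty$ are computable.

## 3. The saturating Karp-Miller algorithm

### 3.1. Accelerated completions

We allow a completion to use only some of the ideals, and to order them more finely than by inclusion. Section 4 needs both freedoms.

**Definition 3.1.** An *accelerated completion* of a WSTS is a quasi-ordered set $(Y,\sqsubseteq)$ together with:

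1. a monotone map $y\mapsto[\![y]\!]$ from $Y$ to ideals, whose image contains every ${\downarrow}x$;
2. for each $y\in Y$ and $a\in\Sigma$, finitely many *$a$-successors* $y'$, such that the ideals $[\![y']\!]$ have union ${\downarrow}\mathrm{Post}([\![y]\!],a)$;
3. an *acceleration* relation $\Rightarrow$, such that $y\Rightarrow z$ implies $[\![z]\!]\subseteq\mathrm{Cover}([\![y]\!])$.

It is *effective* if $Y$ and $\sqsubseteq$ are recursive, successors and a representative of ${\downarrow}x$ are computable, and $\Rightarrow$ is recursively enumerable.

Write $y\leadsto z$ if $z$ is reached from $y$ by zero or more successor and acceleration steps. This implies $[\![z]\!]\subseteq\mathrm{Cover}([\![y]\!])$. Call $z$ an *enlargement* of $y$ if $y\leadsto z$ and $y\sqsubseteq z$. Call $y$ *saturated* if every enlargement $z$ of $y$ satisfies $z\sqsubseteq y$.

**Definition 3.2.** An accelerated completion is *saturable* if for every $y_0\in Y$ there is a set $Z$ of saturated elements such that:

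- $Z$ is wqo by $\sqsubseteq$;
- $y_0$, and every successor of an element of $Z$, has an enlargement in $Z$.

A WSTS equipped with such a completion is called saturable.

**Definition 3.3.** A *Karp-Miller tree* for $y_0$ is a finite tree labeled by $Y$, subject to the following conditions.

- The root is labeled by an enlargement of $y_0$.
- A node whose label is equivalent to that of a proper ancestor is a leaf, called *repeating*.
- Any other node has one child for each $a\in\Sigma$ and each $a$-successor $y$ of its label. The arc is labeled by $a$, and the child by an enlargement of $y$.

The *automaton* $\mathcal K$ of the tree has the root as initial state, and all nodes are accepting. Its transitions are the arcs, together with an $\varepsilon$-transition from each repeating leaf to an equivalent ancestor.

In an effective completion, the enlargement relation is recursively enumerable. This gives the following algorithm, which never has to recognize saturated elements.

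> **Algorithm 1** (input $y_0$). For $n=0,1,2,\dots$, run the enumeration of the enlargement relation for $n$ steps. If the pairs listed so far suffice to build a Karp-Miller tree for $y_0$ of height at most $n$, return such a tree.

### 3.2. Properties of the algorithm

**Theorem 3.4.** *Algorithm 1 terminates on every effective saturable completion. For every Karp-Miller tree for $y_0$:*

1. *$\mathrm{Cover}([\![y_0]\!])$ is the union of the ideals $[\![z]\!]$, where $z$ ranges over the labels;*
2. *$\mathrm{Traces}([\![y_0]\!])$ and $L(\mathcal K)$ have the same subword closure.*

*Proof.* Each round of the algorithm is a finite search, so it suffices to show that a Karp-Miller tree exists. Build one by always choosing enlargements in $Z$. If the construction does not stop, König's lemma gives an infinite branch, with labels $z_0,z_1,\dots\in Z$. There are $i<j$ with $z_i\sqsubseteq z_j$. Then $z_j$ is an enlargement of the saturated element $z_i$, so the two are equivalent. The $j$-th node is therefore repeating, a contradiction.

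For (1) and (2), identify nodes with their labels. Equivalent labels denote the same ideal. If $z$ is not repeating, $x\in[\![z]\!]$ and $x\xrightarrow{a}x'$, then $x'$ belongs to the ideal of some $a$-child of $z$. By induction, every run from $[\![y_0]\!]$ is matched by a path of $\mathcal K$ with the same trace, whose last node contains the last state of the run.

Conversely, suppose that $\mathcal K$ reaches $z$ by reading $w$, and let $x\in[\![z]\!]$. We claim that some run from $[\![y_0]\!]$ ends above $x$ and has $w$ as a subword of its trace. We use induction on the path. The claim holds at the root and is preserved by $\varepsilon$-transitions.

Suppose that the last step is an $a$-arc from $z'$ to an enlargement $z$ of a successor $y$. Then $x$ is coverable from some $x_1\in[\![y]\!]$, and $x_1$ is below an $a$-successor of some $x_2\in[\![z']\!]$. Apply the induction hypothesis to $x_2$, and concatenate the three runs by strong monotonicity. The two directions together give (1) and (2). ∎

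In the usual setting, where ideals are wqo, the hypothesis cannot be weakened.

**Proposition 3.5.** *Let $Y$ be a set of ideals that is wqo by inclusion, with $[\![y]\!]=y$. If every element of $Y$ has a Karp-Miller tree, then $Y$ is saturable.*

*Proof.* Let $Z$ consist of all saturated elements. Given $y$, take a tree for $y$, and a label $z$ that is maximal among those containing $y$. Then $z$ is an enlargement of $y$. Every enlargement of $z$ is included in $\mathrm{Cover}(y)$, hence in some label, and therefore equals $z$. ∎

### 3.3. Very-WSTS are saturable

**Theorem 3.6.** *The completion of a very-WSTS, with accelerations $I\Rightarrow w^\infty(I)$, is saturable. It is effective under the assumptions of [BFG20].*

One would like to use [BFG20, Prop. 3.11(1)], which states that transitions never lower the level. That statement fails in general. Take $X=\mathbb N\cup\{\top\}$, with $\top$ greatest and the single transition $\top\to0$. This is a very-WSTS in which the ideal $X$ has level 2 and its successor $\{0\}$ has level 1. The following proof does not use the statement.

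*Proof.* Effectiveness is immediate. Since ideals are wqo, it suffices to show that every ideal has a saturated enlargement.

For $I\leadsto J$, call *approximant of $(I,J)$* any ideal $w(I)$ included in $J$. Every $x\in J$ belongs to an approximant, by induction on the number of steps. Indeed, if the last step starts from $J'$, then $x\in u(J')\subseteq J$ for some word $u$, and (P1) applies. We may thus define
$$\mu(I,J)=\max_{x\in J}\ \min\{\mathrm{lvl}(K): K\ni x\text{ is an approximant of }(I,J)\}.$$
Call $x$ *critical* for $(I,J)$ if it attains the maximum.

Suppose that $I$ has no saturated enlargement. Let $J_0$ be an enlargement of $I$ of maximal level $\lambda$. There is a chain $J_0\subset J_1\subset\cdots$ with $J_i\leadsto J_{i+1}$. Every enlargement of $J_0$ has level exactly $\lambda$.

*First, $J_j\ne w(J_i)$ for all $i<j$ and all $w$.* Otherwise the ideals $w^n(J_i)$ are nondecreasing enlargements of $J_0$, all of level $\lambda$. By (P3) and induction on $n$, they form a candidate. By (P2), the enlargement $w^\infty(J_i)$ then has level greater than $\lambda$, which is impossible.

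By Ramsey's theorem, there are $i<j<l$ such that $\mu(J_i,J_j)$, $\mu(J_j,J_l)$ and $\mu(J_i,J_l)$ have a common value $\mu$. Let $z$ be critical for $(J_i,J_l)$. Choose an approximant $w(J_j)\ni z$ of $(J_j,J_l)$ of level at most $\mu$. Choose $y\in J_j$ as in (P1). Since $J_j$ is directed, we may also take $y$ above a critical element for $(J_i,J_j)$.

Consider the approximants of $(J_i,J_j)$ that contain $y$ and have level at most $\mu$. Their level is exactly $\mu$, and their union is $J_j$ by directedness. None of them equals $J_j$, so there are infinitely many. As ideals are wqo, they include a candidate $K_0\subset K_1\subset\cdots$.

Each $w(K_n)$ is an approximant of $(J_i,J_l)$ containing $z$, so its level is at least $\mu$. It is included in $w(J_j)$, so its level is exactly $\mu$. By (P3), the ideals $w(K_n)$ form a candidate. Now (P2) gives $\mathrm{lvl}(w(J_j))>\mu$, a contradiction. ∎

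## 4. An investigation of nets with nested data

### 4.1. The model

Fix a depth $k\ge0$. A *node* is a word over $\mathbb N$ of length at most $k$. Nodes form a tree, whose leaves represent data with $k$ nested equivalence relations, the finest being equality. We say that $b$ is *below* $a$ if $a$ is a prefix of $b$, possibly equal to $b$.

Let $T_n$ be the finite subtree of words over $\{0,\dots,n-1\}$, and let $G_n$ be its automorphism group. Extend $g\in G_n$ to all nodes by $g(aib)=g(a)ib$ for $a\in T_n$ and $i\ge n$. Then $G_n\subseteq G_{n+1}$, and we put $G=\bigcup_nG_n$. *Every element of $G$ has finite order.*

A *base* is a nonempty finite prefix-closed set $S$ of nodes, and $G_S$ is its pointwise stabilizer. Any isomorphism between two bases inside $T_n$ extends to an element of $G_n$. Hence $G_S$ has finitely many orbits on tuples of nodes of any given length, and representatives can be computed.

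Let $P$ be a finite set of *places*, each with a depth $d(p)\le k$. A *counter* is a pair $(p,a)$ with $|a|=d(p)$. The group $G$ acts on counters through their nodes. A *valuation* $v$ maps counters to $\mathbb N_\omega$, and $\Omega(v)$ is the set of counters mapped to $\omega$. We write $\mathbf 1_c$ for the unit valuation of a counter $c$.

- A *marking* is a valuation with values in $\mathbb N$, finitely many of them nonzero.
- A *limit marking* is a valuation $v$, given with a base $S$, such that $G_S$ fixes $v$ and $v(p,a)\in\{0,\omega\}$ whenever $a\notin S$.

Limit markings are finitely represented by their values on $G_S$-orbits. We write $\le$ for the pointwise order, and $v\sqsubseteq v'$ if $gv\le v'$ for some $g\in G$.

**Definition 4.1.** A *nested data net* is a finite set of *rules*. A rule consists of a label in $\Sigma$, a tuple $\bar c$ of $r$ distinct counters, and a nondecreasing partial map $\delta:\mathbb N^r\to(\mathbb Z\cup\{\omega\})^r$. The domain of $\delta$ is upward-closed, and $x+\delta(x)\ge0$ on it.

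Extend $\delta$ to $\mathbb N_\omega^r$ by $\delta(u)=\sup\{\delta(x):x\le u,\ x\in\mathrm{dom}\,\delta\}$, whenever this set is nonempty. A *transition* $t$ is a rule together with a tuple $g\bar c$, where $g\in G$. The counters of this tuple are its *slots*.

The transition is enabled at $v$ if $\delta$ is defined on the values of $v$ at the slots. Its *effect* $\delta_t(v)$ is given by $\delta$ on the slots and is zero elsewhere. We put $t(v)=v+\delta_t(v)$, and write $w(v)$ for the result of a word $w$ of transitions.

The states of the net are the markings, ordered by $\sqsubseteq$. There is a step from $m$ to $m'$, with the label of $t$, whenever $m'\le t(m)$. Steps may thus lose tokens. By monotonicity, this changes neither the cover nor the finite and infinite traces.

The net is *effective* if $u\mapsto u+\delta(u)$ is computable on $\mathbb N_\omega^r$, with decidable domain, for every rule. It is *fully effective* if $\delta$ is computable there too. The model has the following special cases.

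- Constant integer maps $\delta$ give Petri nets with nested data. These are Petri nets for $k=0$ and UDPN for $k=1$.
- Constant entries $\omega$ give $\omega$-Petri nets. An $\omega$-input arc is treated as consuming nothing.
- Maps $\delta(x)=Mx+b$, with $M$ a nonnegative integer matrix, give post-self-modifying nets.
- A strongly increasing function $f$ satisfies $f(x+e_i)\ge f(x)+e_i$, so $\delta=f-\mathrm{id}$ is nondecreasing. This gives strongly increasing $\omega$-recursive nets.

The first three cases are fully effective, and the last is effective.

**Lemma 4.2.** *Let $w$ be enabled at a valuation $v$.*

1. *The word $w$ reads and changes only its slots, and $\Omega(v)\subseteq\Omega(w(v))$.*
2. *For every valuation $z$, $w$ is enabled at $v+z$ and $w(v+z)\ge w(v)+z$.*
3. *If $v_n$ increases pointwise to $v$, then $w$ is eventually enabled at $v_n$. Moreover, $w(v_n)$ increases to $w(v)$, and the effect of each step from $v_n$ increases to its effect from $v$.*
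4. *If $w\neq\varepsilon$, a marking $m'$ satisfies $m'\le w(v)$ if and only if some marking $m\le v$ has a run along $w$ to $m'$.*

*Proof.* For one transition, (1) holds by definition, (2) holds because $\delta$ is nondecreasing, and (3) holds because $\delta$ is extended by suprema. Item (4) follows from (3), since $v$ is the limit of an increasing sequence of markings. Each statement extends to words by induction. ∎

### 4.2. Pumping

For limit markings, write $v\rhd v'$ if every marking $m\le v'$ satisfies $m\le w(v)$ for some $w$. This relation is $G$-invariant, and it is transitive by Lemma 4.2(3).

A counter $c$ is *pumpable* at $v$ if $w(v)\ge v+\mathbf 1_c$ for some $w$. By Lemma 4.2(2), $c$ is then pumpable at every $v'\ge v$. Let $v^+$ be obtained from $v$ by setting every pumpable counter to $\omega$. The set of pumpable counters is $G_S$-invariant, so $v^+$ is a limit marking with the same base $S$ as $v$.

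**Lemma 4.3.** *For all limit markings $v$ and $v'$:*

1. *$v\rhd v^+$;*
2. *if $v\rhd v'$ and $v\le v'$, then $v'\le v^+$;*
3. *$v^{++}=v^+$;*
4. *if $v=v^+$, $v\rhd v'$ and $gv\le v'$, then $v'=gv$.*

*Proof.* (1) A marking below $v^+$ is below $v+\mathbf 1_{c_1}+\dots+\mathbf 1_{c_n}$ for some pumpable counters $c_i$, not necessarily distinct. Concatenate the pumping words and use Lemma 4.2(2).

(2) Suppose that $v'(c)>v(c)$. Let $m$ be the marking obtained from $v$ by replacing $\omega$ with $0$. Then $m+\mathbf 1_c\le v'$, so $m+\mathbf 1_c\le w(v)$ for some $w$. By Lemma 4.2(1), $w(v)\ge v+\mathbf 1_c$. Thus $c$ is pumpable.

(3) We have $v\rhd v^+\rhd v^{++}\ge v$, so (2) applies.

(4) From $v\rhd v'\ge gv$ we get $v\rhd gv$, and hence $g^iv\rhd g^{i+1}v$ for all $i$. Since $g$ has finite order, it follows that $gv\rhd v$. Therefore $gv\rhd v'\ge gv$, and (2) gives $v'\le(gv)^+=gv$. ∎

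### 4.3. Holes

Limit markings are not wqo by $\sqsubseteq$. For instance, those that equal $\omega$ on all but $n$ data, and $0$ on these, form an infinite descending chain. We show that pumping does not create such chains.

Let $\mathrm{Gen}(v,a)$ be the set of places $p$ with $d(p)>|a|$ such that $v$ is $\omega$ on all counters of $p$ below all but finitely many children of $a$. A child $a'$ of $a$ is a *hole of $v$ at $a$* if $v(p,b)\ne\omega$ for some $p\in\mathrm{Gen}(v,a)$ and some counter $(p,b)$ below $a'$.

Let $S$ be the base of $v$. For each place, the counters that lie below children of $a$ outside $S$ are in a single $G_S$-orbit. Hence:

**(H)** Below a child of $a$ outside $S$, the value of $v$ is $\omega$ on the places of $\mathrm{Gen}(v,a)$ and $0$ on the others. In particular, all holes belong to $S$.

**Lemma 4.4.** *For every $h$, the set $L_h$ of limit markings with at most $h$ holes at each node is wqo by $\sqsubseteq$.*

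*Proof.* We use induction on $k$, for all sets of places. The case $k=0$ is Dickson's lemma.

Let $k>0$, and define $v/i$ by $(v/i)(p,b)=v(p,ib)$. This is a limit marking of depth $k-1$, with at most $h$ holes at each node. Associate with $v$ the following data:

- its values on the places of depth $0$;
- the set $\mathrm{Gen}(v,\varepsilon)$;
- the tuple of the $v/i$, for the holes $i$ at the root;
- the list of the $v/i$, for the other children $i$ of the root in the base of $v$.

By the induction hypothesis and the lemmas of Dickson and Higman, every infinite sequence in $L_h$ has a term $v$ and a later term $v'$ related as follows. The values at depth $0$ increase. The sets $\mathrm{Gen}(\cdot,\varepsilon)$ are equal. There is an injection $\pi$, defined on the children of the root in the base of $v$, that maps the holes of $v$ *onto* those of $v'$ and satisfies $g_i(v/i)\le v'/\pi(i)$ for suitable $g_i$.

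Extend $\pi$ to a permutation of $\mathbb N$ that moves finitely many points. If $i$ is outside the base of $v$, then $\pi(i)$ is not a hole of $v'$, so $v/i\le v'/\pi(i)$ by (H). For such $i$, let $g_i$ be the identity. Then $g(ib)=\pi(i)g_i(b)$ defines an element of $G$ with $gv\le v'$. ∎

Markings belong to $L_0$, and strong monotonicity is clear. Hence nested data nets are WSTS.

**Lemma 4.5.** *For every net there is $B\in\mathbb N$ with the following property. If $c$ is pumpable at $v$, then $c$ is pumpable at some $u\le v$ that has at most $B$ nonzero counters.*

*Proof.* Consider the pairs $(u,c)$ such that $u$ has finitely many nonzero counters and $c$ is pumpable at $u$. Put $(u,c)$ below $(u',c')$ if $gu\le u'$ and $gc=c'$ for some $g\in G$. This is a wqo, by Lemma 4.4 with $c$ encoded as a token in a second copy of $P$. So these pairs have a finite basis $(u_1,c_1),\dots,(u_n,c_n)$. Let $B$ bound the number of nonzero counters of the $u_i$.

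Suppose that $w$ pumps $c$ at $v$. Let $u'$ agree with $v$ on $c$ and on the slots of $w$, and be zero elsewhere. Then $w$ pumps $c$ at $u'$. Choose $i$ and $g$ with $gu_i\le u'$ and $gc_i=c$, and take $u=gu_i$. ∎

**Lemma 4.6.** *At every node $a$, the number of holes of $v^+$ exceeds that of $v$ by at most $B\cdot|\mathrm{Gen}(v^+,a)\setminus\mathrm{Gen}(v,a)|$.*

*Proof.* Let $S$ be the common base of $v$ and $v^+$, and fix a child $a_0\notin S$ of $a$. For each $q\in\mathrm{Gen}(v^+,a)\setminus\mathrm{Gen}(v,a)$, choose a counter $(q,b_q)$ below $a_0$. By (H), it is pumpable at $v$. Lemma 4.5 gives $u_q\le v$ at which it is pumpable, and $u_q$ is nonzero below at most $B$ children of $a$.

Let $a'\in S$ be a child of $a$ that is not a hole of $v$, and below which every $u_q$ is zero. It suffices to show that $a'$ is not a hole of $v^+$. The places of $\mathrm{Gen}(v,a)$ already have value $\omega$ below $a'$. So consider a counter $(q,b)$ below $a'$, with $q$ as above.

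Choose $g\in G$ that exchanges the subtrees of $a_0$ and $a'$, fixes every other node, and maps $b_q$ to $b$. We claim that $gu_q\le v$.

- Outside the two subtrees, $gu_q$ agrees with $u_q$.
- Below $a_0$, it is zero.
- Below $a'$, it is nonzero only on places of $\mathrm{Gen}(v,a)$, by (H). There $v$ equals $\omega$, since $a'$ is not a hole of $v$.

The counter $(q,b)$ is pumpable at $gu_q$, hence at $v$. Thus $v^+(q,b)=\omega$. ∎

### 4.4. Nested data nets are saturable

Let $Y$ be the set of limit markings, and let $[\![v]\!]$ be the ideal of markings $m\sqsubseteq v$. Suppose that $v$ has base $S$. Its successors are the limit markings $t(v)$, for one enabled transition $t$ in each $G_S$-orbit. An acceleration of $v$ sets some $G_S$-orbits of pumpable counters to $\omega$.

Lemmas 4.2(4) and 4.3(1) show that this is an accelerated completion. Moreover, $v\leadsto v'$ implies $v\rhd v'$.

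**Theorem 4.7.** *Every nested data net is saturable. If the net is effective, then so is its completion.*

*Proof.* Let $v_0\in Y$, and let $h$ be the size of its base. Call $v$ *tame* if it has at most $h+B\cdot|\mathrm{Gen}(v,a)|$ holes at every node $a$. By (H), $v_0$ is tame.

A transition changes finitely many counters and removes no $\omega$. It therefore preserves the sets $\mathrm{Gen}(v,a)$, creates no hole, and preserves tameness. By Lemma 4.6, the map $v\mapsto v^+$ also preserves tameness.

Let $Z$ be the set of tame $v$ with $v=v^+$. Its elements are saturated by Lemma 4.3(4). It is wqo because $Z\subseteq L_{h+B|P|}$. Finally, every tame $v$ has the enlargement $v^+$, which lies in $Z$ by Lemma 4.3(3).

For effectiveness, let $v$ and $v'$ have bases $S$ and $S'$. Whether $gv\le v'$ holds depends only on the $G_{S'}$-orbit of the tuple $g(S)$, so $\sqsubseteq$ is decidable. Successors are computable. Pumpability is semidecidable by enumerating words, and only one counter per orbit needs to be tested. ∎

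**Corollary 4.8.** *For effective nested data nets, the cover is computable as a finite union of ideals, the subword closure of the traces is computable, and place boundedness is decidable.*

*Proof.* Apply Theorem 3.4. A place is unbounded exactly when some label of the tree has an $\omega$ on one of its counters. ∎

No net with a place of positive depth is a very-WSTS. Indeed, let $I_n$ be the ideal given by $n$ counters of that place set to $\omega$. Then $I_{n+1}$ contains a candidate of ideals containing $I_n$, so (P2) rules out finitely many levels.

## 5. Model checking liveness properties

As in [BFG20], LTL formulas are interpreted over infinite traces.

**Theorem 5.1.** *LTL model checking and repeated coverability are decidable for fully effective nested data nets. In particular, they are decidable for UDPN and for post-self-modifying nets.*

### 5.1. From model checking to increasing words

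Both problems reduce to the following one. Some rules are declared *accepting*, and we ask whether some run from a marking $m_0$ uses accepting rules infinitely often. We call such a run accepting, and likewise any finite word or walk that uses an accepting rule.

For LTL, take the product with a Büchi automaton for the negated formula, storing its state in places of depth $0$. For repeated coverability of $m$, let every rule add a token to a new place of depth $0$. Then add one accepting rule, which consumes such a token and tests for the presence of $m$. Both constructions preserve full effectiveness.

Let $C=\mathrm{Cover}(\{m_0\})$.

**Lemma 5.2.** *There is an accepting run if and only if $w(m)\ge m$ for some $m\in C$ and some accepting word $w$.*

*Proof.* If $w(m)\ge m$, then Lemma 4.2(4) gives a run along $w$ from $m$ to itself. Some reachable marking is above $gm$ for some $g\in G$, and from it $gw$ can be repeated forever.

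Conversely, since markings are wqo, an accepting run has an accepting segment $u$ from a marking $m$ to a marking above $gm$, for some $g\in G$. Let $n$ be the order of $g$, and put $w=u\cdot gu\cdots g^{n-1}u$. Then $w(m)\ge g^nm=m$. ∎

### 5.2. Deciding the existence of increasing words

Compute a Karp-Miller tree for $m_0$. Let $V$ consist of all $gv$, where $g\in G$ and $v$ labels a non-repeating node. We regard the elements of $V$ as valuations, ignoring their bases. They have three properties.

- The set $C$ consists of the markings $m$ such that $m\le v$ for some $v\in V$.
- If $w$ is enabled at $v\in V$, then $w(v)\le v'$ for some $v'\in V$. For one transition this follows from Definition 3.3, and it extends to words by monotonicity.
- Every element of $V$ lies below a maximal one. Indeed, $V$ has finitely many orbits, and $v\le gv$ implies $v=gv$ because $g$ has finite order.

Define a graph $\Gamma$ on $V$. It has an edge $(v,t)$ from $v$ to $t(v)$ whenever $t(v)\in V$, and the *weight* of this edge is $\delta_t(v)$. A walk is *nonnegative* if the sum of its weights is nonnegative on every counter.

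**Lemma 5.3.** *There is an accepting run if and only if $\Gamma$ has a nonnegative accepting closed walk.*

*Proof.* ($\Rightarrow$) Take $m$ and $w$ from Lemma 5.2, and a maximal $v\in V$ above $m$. Lemma 4.2(2) gives $w(v)\ge v$.

Consider any factorization $w=w_1w_2$. Some element of $V$ has the form $w_1(v)+z$, where $z$ vanishes on $\Omega(w_1(v))$ and hence on $\Omega(v)$. We have
$$v\le v+z\le w(v)+z\le w_2(w_1(v)+z),$$
and the last term is below an element of $V$. By maximality, all these terms are equal. Thus $z=0$, so that $w_1(v)\in V$, and also $w(v)=v$.

The word $w$ therefore labels a closed walk at $v$. Its weights dominate the effects of the same steps taken from $m$. Those effects have a nonnegative sum, because $w(m)\ge m$ and $m$ has finite values.

($\Leftarrow$) Let $w$ label such a walk at $v$. Choose markings $m_n$ that increase to $v$; they belong to $C$. By Lemma 4.2(3), the total effect of $w$ from $m_n$ increases to the weight of the walk. Only finitely many counters are affected, and effects lie in $\mathbb Z\cup\{\omega\}$. So the total effect is nonnegative for large $n$. Then $w(m_n)\ge m_n$, and Lemma 5.2 applies. ∎

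The graph $\Gamma$ is infinite in general. Fix a vertex $v$ with base $S$, and put $H=G_S$. Let $\Gamma/H$ be the multigraph of $H$-orbits of vertices and edges. The weight of an edge of $\Gamma/H$ has one coordinate for each $H$-orbit of counters. That coordinate is the sum, over the orbit, of the weight of any representative edge.

Each vertex and edge of $\Gamma$ is determined by finite information and a tuple of nodes of bounded length. Hence $\Gamma/H$ is finite, and it is computable by full effectiveness.

**Lemma 5.4.** *$\Gamma$ has a nonnegative accepting closed walk at $v$ if and only if $\Gamma/H$ has one at the orbit of $v$.*

*Proof.* The forward direction follows by projection. Conversely, lift the given walk, edge by edge, to a walk $\pi$ of $\Gamma$ starting at $v$. The $H$-orbit of $v$ is $\{v\}$, so $\pi$ is closed. Its weight $e$ has a nonnegative sum on each $H$-orbit of counters.

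Choose $n$ such that $T_n$ contains $S$ and the nodes of all slots used by $\pi$. The group $F=H\cap G_n$ is finite. Each $g\pi$, for $g\in F$, is a closed walk at $v$. Their concatenation is accepting and has weight $\sum_{g\in F}ge$.

This weight vanishes outside $T_n$. At a counter $c$ in $T_n$, it is a positive multiple of $\sum_{c'\in Fc}e(c')$. The orbit $Fc$ is the part of $Hc$ inside $T_n$, because isomorphisms between bases inside $T_n$ extend to $G_n$. So this sum equals $\sum_{c'\in Hc}e(c')$, which is nonnegative. ∎

*Proof of Theorem 5.1.* By symmetry, it suffices to apply Lemma 5.4 to one vertex in each $G$-orbit of $V$. The remaining finite problem is solved as in [BFG20, Prop. 5.4]. By Parikh's theorem [Par66], the vectors of edge multiplicities of closed walks at a given vertex are effectively Presburger-definable. We require that some accepting edge is used. In each coordinate, we require that an edge of weight $\omega$ is used or that the integer sum is nonnegative. These conditions are decidable in Presburger arithmetic. ∎

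The effectiveness hypothesis cannot be reduced to that of Corollary 4.8.

**Proposition 5.5.** *LTL model checking is undecidable for effective nested data nets, already at depth $0$.*

*Proof.* Given a Turing machine, build a net that increments a counter $x$ at will and then enters a second phase. The only rule of that phase requires $x\ge1$. Its effect on $x$ is $0$ if the machine halts within $x$ steps, and $-1$ otherwise. This effect is nondecreasing, and the rule maps $\omega$ to $\omega$, so the net is effective. The rule can be used infinitely often exactly when the machine halts. ∎

## 6. A characterization of data domains

Let $\mathbb A$ be a countable $\omega$-categorical structure with a finite relational signature. In a *Petri net with data $\mathbb A$* [Las16], each token is plain or carries one element of $\mathbb A$. A labeled transition consumes and produces a fixed number of tokens, subject to a first-order condition on their data. We let nets start from a marking of plain tokens.

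A theory has the *strict order property* if the instances of some formula $\varphi(\bar x,\bar y)$ define an infinite strictly increasing chain of sets. It is *monadically stable*, or *monadically NIP*, if all expansions of its models by unary predicates are stable, or NIP. We use four known results.

- **(F1)** If $\mathbb A$ is monadically stable, then $\mathrm{Aut}(\mathbb A)$ is obtained, up to isomorphism, from permutation groups on finite sets by finite direct products, wreath products with $\mathrm{Sym}(\mathbb N)$, and passage to finite-index supergroups [Bod20, §1].
- **(F2)** The strict order property can always be witnessed with $\bar x$ a single variable [Lac75].
- **(F3)** An unstable NIP theory has the strict order property [She90, Thm. II.4.7].
- **(F4)** A stable, monadically NIP theory is monadically stable [BS85]; see also [BL21, §1].

**Theorem 6.1.** *LTL model checking of Petri nets with data $\mathbb A$ is decidable if $\mathbb A$ is monadically stable, and undecidable if $\mathbb A$ has the strict order property. Hence, for monadically NIP $\mathbb A$, it is decidable if and only if $\mathbb A$ is stable.*

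*Proof.* Suppose that $\mathbb A$ is monadically stable. We identify its domain with a set of counters so that $G$ acts by automorphisms, using induction on the construction in (F1).

- For a finite domain, use one place of depth $0$ per element.
- For a direct product, take the disjoint union of the sets of places, and the larger depth.
- For a wreath product, prefix every node with the index of its copy.
- For a supergroup, change nothing.

Each relation of $\mathbb A$ is now a finite union of $G$-orbits. From this fixed finite description, one computes the orbits that satisfy any first-order formula. Replace each data place of the net by a copy of the places just constructed. Each orbit satisfying the condition of a transition becomes a rule with constant effect. The resulting net is fully effective and has the same traces, so Theorem 5.1 applies.

Now suppose that $\mathbb A$ has the strict order property. The structure $\mathbb A$ is saturated in the model-theoretic sense. So (F2) gives a formula $\varphi(x,\bar y)$ and tuples $\bar b_i$ of $\mathbb A$ with
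$$\emptyset\neq\varphi(\mathbb A,\bar b_0)\subset\varphi(\mathbb A,\bar b_1)\subset\cdots.$$
We simulate a lossy counter machine, using fresh names for resets as in [RF11].

The net stores a tuple $\bar b$, with one place per coordinate. For each counter of the machine, it also stores a current name and has a place for tokens. An initial transition chooses $\bar b$, and names in $\varphi(\mathbb A,\bar b)$. Increments and decrements act on tokens that carry the current name.

A zero test replaces $\bar b$ by some $\bar b'$ with $\varphi(\mathbb A,\bar b)\subset\varphi(\mathbb A,\bar b')$. It also replaces the name of the tested counter by an element of the difference. All earlier names lie in $\varphi(\mathbb A,\bar b)$, so the new name is fresh and the counter is in effect emptied. Following the chain $(\bar b_i)$, such a step is always possible.

The net thus executes exactly the infinite instruction sequences of the lossy machine. Whether one of them visits a given control state infinitely often is undecidable [Sch10].

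The last assertion follows from (F3) and (F4). ∎

## 7. Discussion and further work

Saturability extends the Karp-Miller theorem of [BFG20] to a strictly larger class, which includes nets with nested data of every depth. For fully effective nets it also yields LTL model checking. Proposition 5.5 shows that this second conclusion does not extend to all effective saturable systems.

We give no complexity bound. Algorithm 1 is an exhaustive search, and the constant $B$ of Lemma 4.5 is used only to prove termination. An explicit bound on $B$ would be a first step towards a complexity analysis.

It is conjectured that a homogeneous $\omega$-categorical relational structure is monadically NIP exactly when its finite substructures are wqo under embeddings [BL21, Conjecture 1]. If so, Theorem 6.1 classifies all the well-quasi-ordered homogeneous data domains of [Las16].
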